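# A maximum-principle proof of the sharp orthogonality condition for CMC 1-immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarantello and Trapani studied constant mean curvature immersions of a closed surface into hyperbolic 3-manifolds as the mean curvature tends to 1. They proved that, if blow-up occurs, the prescribed Beltrami class annihilates every holomorphic quadratic differential vanishing to order $2m_x-1$ at each blow-up point $x$ of mass $m_x$. We give a short proof based on one subharmonic function. It lowers $2m_x-1$ to the optimal value $m_x$ in every genus. We also reprove their existence and uniqueness theorem for CMC 1-immersions, with a secant variety as the exceptional set.

## 1. Introduction

### Setting

Let $X$ be a closed Riemann surface of genus $g\ge2$, with hyperbolic metric $g_X=\rho|dz|^2$, area form $dA$ and Laplacian $\Delta=4\rho^{-1}\partial_z\partial_{\bar z}$. Let $E=T^{1,0}X$. For a vector field $\eta=h\,\partial_z$ and a Beltrami differential $\gamma=b\,d\bar z\otimes\partial_z$, put
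$$|\eta|^2=\rho|h|^2,\qquad |\gamma|=|b|,\qquad *\gamma=-\tfrac i2\rho\,\bar b\,dz^2 .$$
Then $\gamma\wedge*\gamma=|\gamma|^2dA$. Quadratic differentials are normed so that $*$ is an isometry.

Fix a **nonzero** Dolbeault class $[\beta]\in\mathcal H^{0,1}(X,E)$. A *solution* with parameter $t\ge0$ is a smooth pair $(u,\gamma)$, with $\gamma\in[\beta]$, such that
$$\Delta u=8e^u|\gamma|^2-2(1-te^u),\qquad \Phi:=e^u*\gamma\ \text{ is holomorphic}.\tag{1}$$
For $t=1-c^2$ these are the Gauss–Codazzi equations. Their solutions correspond to immersions of $X$ with constant mean curvature $c$ into germs of hyperbolic 3-manifolds, with induced metric $e^ug_X$ and Hopf differential $\Phi$ [GU, Ta].

To a solution we attach
$$\xi=-u+\log\|\Phi\|_{L^2}^2,\qquad f=8e^u|\gamma|^2=8\,\frac{|\Phi|^2}{\|\Phi\|_{L^2}^2}\,e^{\xi},\qquad \mu=f\,dA .$$
A sequence of solutions $(u_k,\gamma_k)$, with parameters $t_k\ge0$, *blows up* on a finite nonempty set $\mathcal S$ if:

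- **(B1)** $\xi_k$ is uniformly bounded above on each compact subset of $X\setminus\mathcal S$;
- **(B2)** $\sup_{B(x,r)}\xi_k\to\infty$ for all $x\in\mathcal S$ and $r>0$;
- **(B3)** the mass $m_x=\frac1{8\pi}\lim_{r\to0}\lim_{k\to\infty}\mu_k(B(x,r))$ exists for each $x\in \mathcal S$.

In (B3) it suffices that the upper and lower limits in $k$ lead to the same value $m_x$. This is the notion of blow-up in [TT2], except that we assume neither $t_k\to0$ nor that the masses are positive integers.

For an effective divisor $D$, let $Q(D)$ be the space of holomorphic quadratic differentials vanishing on $D$, with multiplicity. We write $[\beta]\perp Q(D)$ if $\int_X\beta\wedge\alpha=0$ for all $\alpha\in Q(D)$.

### Known results

Huang, Lucia and Tarantello [HLT], following Gonçalves and Uhlenbeck [GU], proved that (1) has exactly one solution for each $t>0$. Tarantello [T1, T2] studied the limit $t\to0^+$ and showed that blow-up masses are positive integers. The relation
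$$[\beta]\perp Q\Big(\sum_{x\in\mathcal S}m_x\,x\Big)\tag{2}$$
was proved in [T2] when all $m_x=1$. Tarantello and Trapani [TT1] proved it when all $m_x\le2$, which covers genus 3, and expected it to hold in general. To our knowledge, the best result for arbitrary masses is the following; see [TT3] for a recent survey.

> **Theorem** ([TT2, Theorem 1]). If the solutions blow up along $t_k\to0^+$, there are integers $0\le N_x\le2(m_x-1)$ such that $[\beta]\perp Q\big(\sum_{x\in\mathcal S}(N_x+1)x\big)$.

Its proof uses mass quantization, pointwise bubble estimates, a Pohozaev-type identity, and an induction over nested rescalings at the points where zeros of $\Phi_k$ collide. The authors deduce that (1) is uniquely solvable at $t=0$ for classes outside an analytic subvariety of $\mathbb P(\mathcal H^{0,1}(X,E))$ of codimension at least $g-1$ [TT2, Theorem 2].

### What is new

**Theorem 1.** *If a sequence of solutions blows up on $\mathcal S$, then $[\beta]\perp Q(D)$ for $D=\sum_{x\in\mathcal S}\lfloor m_x\rfloor\,x$.*

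The integer parts appear only because we do not assume quantization. Theorem 1 gives the theorem of [TT2] with $N_x=m_x-1$, so it proves (2) in every genus.

The whole proof is in Sections 2 and 3. Its tools are Green's formula, Jensen's inequality, the maximum principle and basic complex analysis. It uses no result from the papers above, involves no rescaling, and never examines the zeros of $\Phi_k$.

Sections 4 and 5 prove two complements, which are not needed for Theorem 1.

**Theorem 2.** *In Theorem 1 the masses $m_x$ are positive integers, and $\mu_k\rightharpoonup8\pi\sum_x m_x\delta_x$. No effective divisor $D'$ with $\deg D'<\deg D$ satisfies $[\beta]\perp Q(D')$.*

So $D$ is optimal, and the "blow-up without concentration" allowed for in [T2, TT1, TT2] never occurs for (1).

Let $\Sigma\subset\mathbb P(\mathcal H^{0,1}(X,E))\cong\mathbb P^{3g-4}$ be the set of classes orthogonal to $Q(D)$ for some effective $D$ of degree $g-1$, or equivalently of degree at most $g-1$. This is the $(g-1)$-secant variety of the bicanonical curve. It is contained in the exceptional variety of [TT2].

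**Theorem 3.** *The set $\Sigma$ is a closed analytic subvariety of codimension at least $g-1$. If the projective class of $[\beta]$ is not in $\Sigma$, then (1) has exactly one solution with $t=0$.*

### Sources of the ideas

System (1) is known to be a case of Hitchin's equations [H] on a rank-two extension with class $[\beta]$; see [HLT]. Our Lemma 1 is the classical Bochner inequality for a holomorphic section of such an extension, written in scalar form. Normalizing a sequence of sections and passing to a limit is modelled on Donaldson's proof of the Narasimhan–Seshadri theorem [D1]. Lemmas 2(c) and 3 follow Brezis and Merle [BM], and Lemma 4 is a Chern–Weil inequality.

The link between secant varieties and stability is due to Lange and Narasimhan [LN]. Together with the Narasimhan–Seshadri theorem, used as in [LSX, FSX] for spherical cone metrics, it offers another route to Theorem 3. That route does not locate blow-up points or identify their masses.

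## 2. Two lemmas

At a maximum point of $u$, equation (1) gives $te^u\le1$. Integrating (1) over $X$, which has area $4\pi(g-1)$, we find that every solution satisfies
$$0\le 1-te^u\le1,\qquad \mu(X)=2\int_X(1-te^u)\,dA\le8\pi(g-1).\tag{3}$$

**Lemma 1.** *Let $(u,\gamma)$ be a solution, and let $\eta$ be a smooth vector field with $\bar\partial\eta=\gamma$ on an open set. There the function*
$$H=e^{u/2}|\eta|^2+e^{-u/2}$$
*satisfies $\Delta\log H\ge1-te^u\ge0$. In particular, $H$ is subharmonic.*

*Proof.* In a local coordinate write $\gamma=b\,d\bar z\otimes\partial_z$ and $\eta=h\,\partial_z$, and set
$$A=e^{\psi}=(\rho e^u)^{1/2},\qquad a=A^2\bar b,\qquad \tau=tA^2/4 .$$
Since $\Delta\log\rho=2$, the hypotheses read
$$\psi_{z\bar z}=ab+\tau,\qquad a_{\bar z}=0\ \ (\text{equivalently } b_z=-2\psi_zb),\qquad h_{\bar z}=b.\tag{4}$$
Put $p=h_z+\psi_zh$ and $q=ah-\psi_z$. By (4),
$$p_{\bar z}=bq+\tau h,\qquad q_{\bar z}=-\tau .$$
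The function $N=\rho^{-1/2}H=A|h|^2+A^{-1}$ satisfies $N_z=Ap\bar h+A^{-1}q$. Therefore
$$\begin{aligned}N_{z\bar z}&=A|p|^2+A\bar h(bq+\tau h)-A^{-1}\psi_{\bar z}\,q-\tau A^{-1}\\&=A|p|^2+A^{-1}|q|^2+\tau\,(A|h|^2-A^{-1}).\end{aligned}$$
By Cauchy–Schwarz, $|N_z|^2\le N\,(A|p|^2+A^{-1}|q|^2)$. Hence $N_{z\bar z}\ge|N_z|^2/N-\tau N$, that is, $(\log N)_{z\bar z}\ge-\tau$. Thus
$$\Delta\log H=1+\Delta\log N\ge1-4\tau/\rho=1-te^u.\qquad\square$$

For a sequence of solutions write $u_k=w_k+d_k$, where $d_k$ is the mean of $u_k$. All bounds and constants $C$ below are independent of $k$.

**Lemma 2.** *Every sequence of solutions has the following properties.*

*(a) $w_k\le C$, $\ \|\Phi_k\|_{L^2}^2\le Ce^{d_k}$, $\ \xi_k\le C-w_k$, and $f_k\le Ce^{\xi_k}$.*

*(b) If $f_k$ is bounded in $L^2$ near a point $x$, then $w_k$ is bounded near $x$.*

*(c) If $\limsup_k\mu_k(B(x,r))<8\pi m$ for some $r,m>0$, then $e^{-w_k/(2m)}$ is bounded in $L^1$ near $x$.*

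*Proof.* The Green function of $-\Delta$ is $-\frac1{2\pi}\log\operatorname{dist}+O(1)$. So (1) and (3) give, uniformly in $k$ and $y$,
$$w_k(y)=\frac1{2\pi}\int_X\log\operatorname{dist}(y,y')\,d\mu_k(y')+O(1).\tag{5}$$
This yields $w_k\le C$. It also yields (b), because the logarithm is square integrable.

Next, $\|\Phi_k\|^2_{L^2}=\frac18\int e^{u_k}d\mu_k\le Ce^{d_k}$, so $\xi_k\le C-w_k$. The sup norm and the $L^2$ norm are equivalent on the finite-dimensional space of holomorphic quadratic differentials, so $f_k\le Ce^{\xi_k}$. This proves (a).

For (c), we may assume $r<1/2$. Let $B=B(x,r)$, and choose $\theta<2$ with $\mu_k(B)\le4\pi m\theta$ for large $k$. Let $\nu_k$ be the probability measure $\mu_k|_B/\mu_k(B)$. For $y\in B(x,r/2)$, formula (5) and Jensen's inequality give
$$e^{-w_k(y)/(2m)}\le C\exp\int_B\log\big(\operatorname{dist}(y,y')^{-\theta}\big)\,d\nu_k(y')\le C\int_B\operatorname{dist}(y,y')^{-\theta}\,d\nu_k(y').$$
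Now integrate in $y$ and use $\theta<2$. $\square$

## 3. Proof of Theorem 1

We construct a $\bar\partial$-primitive of $\beta$ with poles bounded by $D$, and then apply Stokes' theorem.

**Step 1: normalization.** Let $U$ be a union of small coordinate discs with disjoint closures, centred at the points of $\mathcal S$. The equation $\bar\partial\eta=\beta$ is solvable on slightly larger discs. Subtracting $\bar\partial$ of a cut-off solution, we may choose the representative $\beta$ to vanish near $\overline U$.

Write $\gamma_k=\beta+\bar\partial\eta_k$ with $\eta_k$ smooth on $X$. Set
$$\zeta_k=\lambda_k\eta_k,\qquad \varepsilon_k=\lambda_ke^{-d_k/2},$$
where $\lambda_k>0$ is chosen so that
$$\lambda_k+\varepsilon_k+\max_{X\setminus U}|\zeta_k|=1.\tag{6}$$
By (B1) and Lemma 2(a),(b), both $f_k$ and $w_k$ are locally bounded on $X\setminus\mathcal S$. Since $8|\gamma_k|^2=f_ke^{-w_k-d_k}$, it follows that
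$$\lambda_k|\gamma_k|\le C\varepsilon_k\quad\text{locally on }X\setminus\mathcal S.\tag{7}$$

**Step 2: the maximum principle.** Near $\overline U$ we have $\bar\partial\eta_k=\gamma_k$. By Lemma 1, the function
$$\lambda_k^2e^{-d_k/2}H_k=e^{w_k/2}|\zeta_k|^2+\varepsilon_k^2e^{-w_k/2}$$
is subharmonic there. It is bounded on $\partial U$, by (6) and the local bound on $w_k$. Hence
$$e^{w_k/2}|\zeta_k|^2+\varepsilon_k^2e^{-w_k/2}\le C\quad\text{on }U.\tag{8}$$

**Step 3: the limit.** By (B2) and Lemma 2(a), $\sup_Ue^{-w_k/2}\to\infty$. So (8) forces $\varepsilon_k\to0$.

By (6) and (8), the fields $\zeta_k$ are locally bounded on $X\setminus\mathcal S$. By (7), so are the forms $\bar\partial\zeta_k=\lambda_k\gamma_k-\lambda_k\beta$. The Cauchy–Pompeiu formula then shows that the $\zeta_k$ are locally equicontinuous. Along a subsequence, $\lambda_k\to\lambda\ge0$ and $\zeta_k\to\zeta$ locally uniformly on $X\setminus\mathcal S$. From (6) and (7),
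$$\bar\partial\zeta=-\lambda\beta\ \text{ on }X\setminus\mathcal S,\qquad \lambda+\max_{X\setminus U}|\zeta|=1.\tag{9}$$
In particular, $\zeta$ is smooth on $X\setminus\mathcal S$ and holomorphic on $U\setminus\mathcal S$.

**Step 4: the poles.** Fix $x\in\mathcal S$ and $m>m_x$, and write $\zeta=h\,\partial_z$ near $x$. By (8),
$$|\zeta_k|^{2/m}\le Ce^{-w_k/(2m)}.$$
Lemma 2(c) and Fatou's lemma show that $|h|^{2/m}$ is integrable near $x$. This function is subharmonic on the punctured disc. The mean value inequality on the disc of centre $z$ and radius $|z|/2$ gives $|h(z)|^{2/m}\le C|z|^{-2}$, that is,
$$|h(z)|\le C|z|^{-m}.$$
As $m>m_x$ is arbitrary, $\zeta$ has at most a pole of order $\lfloor m_x\rfloor$ at $x$.

**Step 5: conclusion.** By (3), $\deg D\le\sum m_x\le g-1$. If $\lambda=0$, then (9) makes $\zeta$ a nonzero meromorphic vector field with at most $g-1$ poles, counted with multiplicity. But $\deg E=2-2g$, so such a field has at least $2g-2$ poles. Hence $\lambda>0$.

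Let $\alpha\in Q(D)$. By Step 4, the contraction $\zeta\alpha$ extends holomorphically across $\mathcal S$, so it is a smooth $(1,0)$-form on $X$. By Stokes' theorem and (9),
$$0=\int_Xd(\zeta\alpha)=-\lambda\int_X\beta\wedge\alpha .$$
This proves Theorem 1. $\blacksquare$

## 4. Quantization and optimality

The next lemma shows that the compactness/blow-up alternative also follows from Lemma 2.

**Lemma 3.** *If $\limsup_k\mu_k(B(x,r))<2\pi$ for some $r>0$, then $\xi_k$ is bounded above near $x$. Consequently, every sequence of solutions has a subsequence which either blows up or satisfies $\xi_k\le C$ on $X$.*

*Proof.* By Lemma 2(c) with $m=1/4$, the functions $e^{-w_k}$ are bounded in $L^2$ near $x$. By (a), so are the $f_k$. By (b), $w_k$ is bounded near $x$, and then (a) bounds $\xi_k$ from above.

For the second statement, pass to a subsequence with $\mu_k\rightharpoonup\mu_\infty$, and let $\mathcal S$ be the finite set $\{x:\mu_\infty(\{x\})\ge2\pi\}$. The first statement gives (B1), and hence $\xi_k\le C$ if $\mathcal S$ is empty. Otherwise (B2) holds, since $f_k\le Ce^{\xi_k}$ and bounded densities cannot produce an atom. Finally, (B3) holds with $8\pi m_x=\mu_\infty(\{x\})$. $\square$

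**Lemma 4.** *If $D'=\sum n_xx$ is effective and $[\beta]\perp Q(D')$, then every solution satisfies $\mu(X)\le8\pi\deg D'$.*

*Proof.* By Serre duality, $\mathcal H^{0,1}(X,E\otimes\mathcal O(D'))$ is dual to $Q(D')$. So $\gamma$ is $\bar\partial$-exact as a form with values in $E\otimes\mathcal O(D')$. This gives a vector field $\eta$, smooth off the support of $D'$, with $\bar\partial\eta=\gamma$ there and $|\eta|\le C|z|^{-n_x}$ near each $x$ in the support.

Let $H$ be as in Lemma 1. For large $s$, let $X_s$ be $X$ with the discs $|z|<e^{-s}$ about these points removed. Let $M(s)$ be the sum of the averages of $\log H$ over the boundary circles. The bound on $\eta$ gives
$$M(s)\le2s\deg D'+C.$$
On the other hand, the divergence theorem, Lemma 1 and (3) give
$$2\pi M'(s)=\int_{X_s}\Delta\log H\,dA\ge\int_{X_s}(1-te^u)\,dA\longrightarrow\tfrac12\mu(X)\qquad(s\to\infty).$$
Hence $\mu(X)/(4\pi)\le2\deg D'$. $\square$

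*Proof of Theorem 2.* If $[\beta]\perp Q(D')$, Lemma 4 gives
$$\sum_xm_x\le\liminf_k\frac{\mu_k(X)}{8\pi}\le\limsup_k\frac{\mu_k(X)}{8\pi}\le\deg D'.\tag{10}$$
By Theorem 1 we may take $D'=D$, whose degree is $\sum\lfloor m_x\rfloor$. Equality must then hold throughout. So each $m_x$ is an integer, and no mass remains outside $\mathcal S$ in the limit. Lemma 3 and (B2) show that $m_x>0$. For general $D'$, inequality (10) now says $\deg D\le\deg D'$. $\blacksquare$

## 5. Proof of Theorem 3

### The variety

For $D=x_1+\dots+x_{g-1}$, Riemann–Roch gives $\dim Q(D)=2g-2$. Locally in $(x_1,\dots,x_{g-1})$, the space $Q(D)$ is the kernel of a linear map depending holomorphically on the $x_i$. This map sends $\alpha$ to the remainders of its local coefficients on division by the monic polynomials defining $D$. So the spaces $Q(D)$ form a holomorphic vector bundle over $X^{g-1}$.

Their projectivized annihilators form a $\mathbb P^{g-2}$-bundle over $X^{g-1}$, which is a compact manifold of dimension $2g-3$. Its image in $\mathbb P^{3g-4}$ is $\Sigma$. By Remmert's proper mapping theorem, $\Sigma$ is analytic of dimension at most $2g-3$, and so has codimension at least $g-1$.

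From now on assume that the projective class of $[\beta]$ is not in $\Sigma$.

### Existence

By [HLT], (1) has a solution for each $t>0$. Take $t_k\to0^+$. By Theorem 1 and the bound $\deg D\le g-1$, no subsequence blows up. By Lemmas 3 and 2, we may assume that $f_k$ and $w_k$ are bounded on $X$.

Then $|\gamma_k|\le Ce^{-d_k/2}$. Since $[\beta]\ne0$, some holomorphic $\alpha$ has $\int\gamma_k\wedge\alpha=\int\beta\wedge\alpha\neq0$. Hence $d_k\le C$.

In the other direction, Lemma 2(a) gives
$$\mu_k(X)=8\int_X\gamma_k\wedge\Phi_k=8\int_X\beta\wedge\Phi_k\le Ce^{d_k/2}.$$
So by (3),
$$8\pi(g-1)=\mu_k(X)+2t_k\int_Xe^{u_k}dA\le C\big(e^{d_k/2}+e^{d_k}\big),$$
and $d_k\ge-C$.

Thus $u_k$, $\Delta u_k$ and $\Phi_k$ are bounded. Along a subsequence, $u_k\to u$ in $C^1$ and $\Phi_k\to\Phi$, with $\Phi$ holomorphic. The limit satisfies $\Delta u=8e^{-u}|\Phi|^2-2$ weakly, so it is smooth. The form $\gamma=e^{-u}*^{-1}\Phi$ is the uniform limit of the $\gamma_k$, so it lies in $[\beta]$ by Serre duality. Hence $(u,\gamma)$ solves (1) with $t=0$.

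### Uniqueness

We use Donaldson's distance between Hermitian metrics [D2], in scalar form. Let $(u_j,\gamma_j)$, $j=1,2$, be solutions with $t=0$, and write $\gamma_1-\gamma_2=\bar\partial(h\,\partial_z)$. With $A_j,\psi_j,a_j,b_j$ as in Lemma 1, put
$$R=A_1/A_2,\qquad P=A_1A_2,\qquad F=R+R^{-1}+P|h|^2 .$$
Both $R$ and $F$ are globally defined functions. Set
$$p=P^{-1}(Ph)_z,\qquad q_j=a_jh-(\log R)_z .$$
The first two equations of (4), together with $h_{\bar z}=b_1-b_2$, give
$$p_{\bar z}=b_1q_1+b_2q_2,\qquad (q_1)_{\bar z}=(a_2-a_1)b_2,\qquad (q_2)_{\bar z}=(a_2-a_1)b_1 .$$
Using $b_j=\bar a_j/A_j^2$, we obtain $F_z=Pp\bar h+R^{-1}q_1-Rq_2$, and then
$$F_{z\bar z}=P|p|^2+R^{-1}|q_1|^2+R|q_2|^2+P^{-1}|a_1-a_2|^2 .$$
So $F$ is subharmonic on $X$, hence constant, and all four terms vanish. Put $\omega=P\bar h$. Since $p=0$, the form $\omega\,dz$ is a holomorphic 1-form on $X$.

If $\omega\equiv0$, then $\gamma_1=\gamma_2$. The identity $a_1=a_2\not\equiv0$ then gives $u_1=u_2$, as required.

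Suppose $\omega\not\equiv0$. Then $F>2$, so $F=\ell+\ell^{-1}$ for some $\ell>1$. The equation $q_2=0$ and the definition of $F$ give
$$R_{\bar z}=\omega b_2,\qquad (R-\ell)(R-\ell^{-1})=-|\omega|^2/A_2^2 .$$
By the first identity, the vector fields $\eta_\pm=(R-\ell^{\pm1})\,\omega^{-1}\partial_z$ satisfy $\bar\partial\eta_\pm=\gamma_2$ away from the zeros of $\omega$. By the second, exactly one factor $R-\ell^{\pm1}$ vanishes at each zero of $\omega$, and near that zero it equals $|\omega|^2$ times a smooth function. So exactly one of $\eta_\pm$ is smooth there.

Split $\operatorname{div}(\omega\,dz)=D_++D_-$, where $D_\pm$ is the part on which $\eta_\pm$ is singular. For $\alpha\in Q(D_\pm)$ the form $\eta_\pm\alpha$ is smooth on $X$. Stokes' theorem therefore gives $[\beta]\perp Q(D_\pm)$. One of $D_\pm$ has degree at most $g-1$, which contradicts our assumption on $[\beta]$. $\blacksquare$

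**Remark.** We proved uniqueness directly because the unconditional uniqueness statement at $t=0$ in [T2], quoted in [TT2, §3], fails for some classes in $\Sigma$. The example is the familiar deformation of a reducible spherical cone metric; compare [FSX].

Take a holomorphic 1-form $\omega\,dz$ with simple zeros, and divide the zeros into two sets of $g-1$ points. Let $v$ be real and harmonic off the zeros, with singularity $\log|z|$ on one set and $-\log|z|$ on the other. For $s\in\mathbb R$ put
$$A_s=2|\omega|\cosh(v+s),\qquad b_s=\partial_{\bar z}\frac{\tanh(v+s)}{2\omega}.$$
Then $A_s$ extends to a smooth positive function in each chart, $a=A_s^2\bar b_s=2\omega v_z$ is holomorphic, and $(\log A_s)_{z\bar z}=ab_s$. By (4), these data give distinct solutions of the equations (1) with $t=0$. They all lie in one class, because
$$b_s-b_0=\partial_{\bar z}\frac{2\bar\omega\sinh s}{A_sA_0}$$
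and the fraction is the coefficient of a smooth vector field. This does not affect the statements of Theorems 1 and 2 of [TT2].
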